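\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SREV}{SREV}
\DeclareMathOperator{\BREV}{BREV}
\DeclareMathOperator{\SRev}{SRev}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of a Revenue Guarantee for\\ Selling Separately and Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider one additive buyer with independent item values. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, and Wang proved that the optimal revenue $\OPT$ is at most $3.52$ times the larger of $\SREV$ and $\BREV$, the revenues from pricing the items separately and as one bundle. We give a one-page proof of the slightly stronger inequality
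\[
    \OPT \le \tfrac32\SREV+2\BREV .
\]
The proof divides the buyer's payment among the items in proportion to their values and bounds each item's share on its own. Its only tools are the optimality of posted prices for one item, stochastic dominance, and one integration by parts. Smaller constants are known, and the contribution here is the simplicity of the argument.
\end{abstract}

\section{Introduction}
Why should two elementary pricing rules capture a constant fraction of the optimal revenue? With one item, a posted price is optimal~\cite{myerson}. With several, the optimal mechanism may offer infinitely many lotteries, even to a single additive buyer with independent values~\cite{ddt}. Yet the seller loses only a constant factor by choosing between \emph{separate selling}, with one price per item, and \emph{grand bundling}, with one price for everything. We denote the best revenues of these two formats by $\SREV$ and $\BREV$.

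\paragraph{From logarithmic factors to constants.}
For $n$ items, Hart and Nisan~\cite{hn} bounded $\OPT/\SREV$ by $O(\log^2 n)$, and Li and Yao~\cite{ly} by $O(\log n)$. Babaioff, Immorlica, Lucier, and Weinberg~\cite{bilw} obtained the first constant for general independent items, $\OPT\le 6\max\{\SREV,\BREV\}$. Ma and Simchi-Levi~\cite{msl} lowered it to $5.2$.

\paragraph{The current bounds.}
Cai et al.~\cite{cai2026} recently reached $3.52$. Huang~\cite{huang} proved $\OPT\le\SREV+\frac{\pi^2}{6}\BREV$, which gives the factor $2.645$. Giannakopoulos and Hahn~\cite{gh}, whose first version had the factor $3.5$, now obtain $2.5$. They also raise the lower bound to $2.19$, following the bounds of $2$ in~\cite{rubinstein} and $2.11$ in~\cite{huang}.

\paragraph{Our result.}
We give a new and shorter route to the theorem of~\cite{cai2026}.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
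\emph{For one additive buyer and any independent nonnegative item values,}
\[
    \OPT\le\tfrac32\SREV+2\BREV\le 3.5\max\{\SREV,\BREV\}.
\]
\end{quote}
The inequality itself also follows from Huang's bound. Our proof treats all distributions directly, including those with atoms or infinite means.

\subsection{Technical Overview}
Let $v_j$ be the value of item $j$, let $V=\sum_jv_j$, and let $p$ be the buyer's payment. We charge item $j$ the fraction $v_j/V$ of the excess payment $p-2\BREV$, and show that its expected charge is at most $\frac32$ times its own monopoly revenue. The fraction depends only on two independent numbers, $v_j$ and $V-v_j$. Prices for item $j$ limit the tail of the first, and prices for the bundle limit the tail of the second. What remains is an inequality about two independent random variables, in which the number of items plays no role.

\subsection{Further Related Work}
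\paragraph{Other proofs.}
The proof in~\cite{cai2026} starts from the duality bound of Cai, Devanur, and Weinberg~\cite{cdw} and passes to a sum of capped values. It then solves two extremal problems for the second moment of that sum and compares the solutions numerically. The proof in~\cite{gh} combines a Lagrangian dual with caps and weighted tail integrals.

The simplest earlier proofs we know are Huang's~\cite{huang}, which also avoid duality and core--tail decompositions. They study an auxiliary function, total value minus utility, made bounded by modifying the menu. A measure of its dispersion is tensorized over the coordinates and offset against the value left unallocated, and a limit removes the modification. Taking the dispersion to be the mean difference between two independent draws, with a correction for ironing, gives $\SREV+2\BREV$. Taking it to be cumulative entropy gives $\SREV+\frac{\pi^2}{6}\BREV$. Our argument has no auxiliary function of the mechanism, no tensorization, and no truncation or limit. The passage from one item to many is the identity $\sum_j v_j/V=1$. In exchange, our constants are larger.

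\paragraph{Borrowed ideas.}
Lemma~\ref{lem:one-item} is the marginal-mechanism and subdomain argument of Hart and Nisan~\cite{hn}. Related one-item bounds supply the $\SREV$ term in~\cite{cdw,huang}. Comparison with the equal-revenue distribution also appears in~\cite{hn}, and is applied to the bundle in~\cite{cai2026,huang}. Weighting each summand by its share of an independent sum is familiar from size biasing~\cite{agk}. To our knowledge, the proportional charging in Corollary~\ref{cor:split} and the estimate in Lemma~\ref{lem:share} have not been used for this problem before.

\section{Preliminaries}
The values $v_1,\dots,v_n$ are independent, and $v_j$ lies in a Borel set $T_j\subseteq[0,\infty)$. We write $z^+=\max\{z,0\}$ and use the following notation.
\begin{itemize}
    \item A mechanism assigns, measurably, allocation probabilities $x(v)\in[0,1]^n$ and an expected payment $p(v)$ to each $v\in\prod_jT_j$. It is \emph{truthful} if it is incentive compatible and individually rational:
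    \[
        v\cdot x(v)-p(v)\ge\max\{0,\ v\cdot x(v')-p(v')\}\qquad\text{for all }v,v'.
    \]
    $\OPT$ is the supremum of $\E[p(v)]$ over truthful mechanisms. These include the randomized BIC and ex-post IR mechanisms considered in~\cite{cai2026}.
    \item $V=\sum_jv_j$, and $Y_j=V-v_j$ is the total value of the items other than $j$.
    \item $\SRev_j=\sup_{t\ge0}t\Pr(v_j>t)$, \ $\SREV=\sum_j\SRev_j$, \ and $\BREV=\sup_{t\ge0}t\Pr(V>t)$.
\end{itemize}
The theorem is trivial if $\BREV=\infty$. It is also trivial if $\BREV=0$, since then $p\le V=0$ almost surely. We therefore rescale so that $\BREV=1$.

We use two standard facts. The first is the only result we import.

\begin{fact}[Posted prices are optimal for one item~\cite{myerson,rz}; see~\cite{hn} for general distributions]\label{fact:myerson}
A truthful one-item mechanism with nonnegative payments, facing a value $W\ge0$, has expected revenue at most $\sup_{t\ge0}t\Pr(W>t)$.
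\end{fact}

\begin{fact}[Equal-revenue comparison]\label{fact:er}
If $W\ge0$ satisfies $t\Pr(W>t)\le r$ for all $t>0$, then $\E[h(W)]\le\int_0^1h(r/u)\,du$ for every bounded nondecreasing function $h$.
\end{fact}
Indeed, if $U$ is uniform on $(0,1)$, then $\Pr(W>t)\le\min\{1,r/t\}=\Pr(r/U>t)$, so $r/U$ stochastically dominates $W$.

\section{Proof Overview}
Where $V>0$, the payment satisfies the identity
\begin{equation}\label{eq:split}
    p-2=\sum_{j=1}^n\frac{v_j}{V}\,(p-Y_j)+\sum_{j=1}^n\frac{v_j}{V}\,(Y_j-2).
\end{equation}
The proof bounds the two sums term by term.
\begin{enumerate}
    \item \textbf{The first sum (Lemma~\ref{lem:one-item}).} Any payment beyond $Y_j$ is in effect a payment for item $j$ alone, so the $j$th term has mean at most $\SRev_j$.
    \item \textbf{The second sum (Lemma~\ref{lem:share}).} The $j$th term increases with $Y_j$, so we may replace $Y_j$ by an equal-revenue variable. Its mean is then at most $\frac12\SRev_j$. The constant $2$ is the harmonic mean of that variable, which makes the first-order contribution of a small item vanish.
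\end{enumerate}

\section{Reducing $\OPT$ to Proportional Shares}

\begin{lemma}[after Hart and Nisan~\cite{hn}]\label{lem:one-item}
Every truthful mechanism satisfies $\E[(p-Y_j)^+]\le\SRev_j$ for each $j$.
\end{lemma}
\begin{proof}
Condition on the other values $v_{-j}$. By independence, this does not change the law of $v_j$. For $t\in T_j$ put
\[
    a(t)=x_j(t,v_{-j}),\qquad q(t)=p(t,v_{-j})-\sum_{i\ne j}v_i\,x_i(t,v_{-j}).
\]
Then $t\,a(t')-q(t')$ is the utility of type $(t,v_{-j})$ when reporting $(t',v_{-j})$. Hence $(a,q)$ is a truthful one-item mechanism, and it remains truthful when restricted to the types in $A=\{t:q(t)>0\}$. Applying Fact~\ref{fact:myerson} to $v_j$ conditioned on $A$ and multiplying by $\Pr(v_j\in A)$ gives
\[
    \E[q(v_j)^+]\le\sup_{t\ge0}\,t\Pr(v_j>t,\ v_j\in A)\le\SRev_j .
\]
(If $A$ has probability zero, the left side is zero.) Since $x_i\le1$, we have $p-Y_j\le q(v_j)$. Averaging over $v_{-j}$ proves the lemma.
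\end{proof}

For $s,y\ge0$ define
\[
    f(s,y)=\frac{s\,(y-2)}{s+y},\qquad f(0,0)=0,
\]
and note that $-2\le f(s,y)\le s$.

\begin{corollary}\label{cor:split}
$\OPT\le2+\SREV+\sum_j\E[f(v_j,Y_j)]$.
\end{corollary}
\begin{proof}
For $V>0$, identity~\eqref{eq:split} and $0\le v_j/V\le1$ give
\[
    p\le2+\sum_j(p-Y_j)^++\sum_jf(v_j,Y_j).
\]
This also holds for $V=0$, where $p\le0$. Every term on the right is bounded below, so we may take expectations and apply Lemma~\ref{lem:one-item}.
\end{proof}

\section{Bounding a Share via Equal-Revenue Comparison}

\begin{lemma}\label{lem:share}
$\E[f(v_j,Y_j)]\le\frac12\SRev_j$ for each $j$.
\end{lemma}
\begin{proof}
Fix $s\ge0$. The function $f(s,\cdot)$ is nondecreasing: it vanishes if $s=0$, and otherwise equals $y\mapsto s-\frac{s(s+2)}{s+y}$. Also $t\Pr(Y_j>t)\le t\Pr(V>t)\le1$ for all $t$. Fact~\ref{fact:er} and an integration by parts give
\begin{equation}\label{eq:parts}
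    \E[f(s,Y_j)]\le\int_0^1(1-2u)\,\frac{s}{1+us}\,du=\int_0^1u(1-u)\Bigl(\frac{s}{1+us}\Bigr)^2du .
\end{equation}
For fixed $u>0$, the square is bounded and nondecreasing in $s$. Fact~\ref{fact:er}, now applied to $v_j$ with $r=\SRev_j$, gives
\begin{equation}\label{eq:square}
    \E\Bigl[\Bigl(\frac{v_j}{1+uv_j}\Bigr)^2\Bigr]\le\int_0^1\frac{r^2}{(t+ur)^2}\,dt\le\frac ru .
\end{equation}
Since $v_j$ and $Y_j$ are independent, we may average~\eqref{eq:parts} over $s=v_j$. By Tonelli's theorem and~\eqref{eq:square},
\[
    \E[f(v_j,Y_j)]\le r\int_0^1(1-u)\,du=\frac r2 . \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
For one additive buyer with independent nonnegative values for $n$ items,
\[
    \OPT\le\tfrac32\SREV+2\BREV .
\]
In particular, $\OPT\le3.5\max\{\SREV,\BREV\}\le3.52\max\{\SREV,\BREV\}$.
\end{theorem}
\begin{proof}
With $\BREV=1$, Corollary~\ref{cor:split} and Lemma~\ref{lem:share} give $\OPT\le2+\SREV+\frac12\SREV$. Undoing the rescaling proves the theorem.
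\end{proof}

\end{document}
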